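\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Reconstruction for the antiferromagnetic three-state Potts model on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the three-state Potts channel with second eigenvalue $\lambda\ge-1/2$, the Kesten--Stigum bound is known to be the reconstruction threshold on regular trees and on Poisson trees. The proof uses a distributional fixed point, which a general tree does not have, and for $\lambda<0$ it is computer-assisted.

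We determine exactly when reconstruction holds, on every locally finite tree, for $|\lambda|\le 1/\sqrt6=0.408\ldots$. The information that a level carries about the root is comparable, with absolute constants, to a normalized effective conductance. In particular the Kesten--Stigum bound is sharp on every tree of branching number at least $6$, and for every Galton--Watson offspring law of mean at least $6$. For the remaining negative values of $\lambda$ we prove non-reconstruction when $\br(T)\lambda^2<20/23$. This covers proper $3$-colorings of all trees of branching number less than $80/23=3.478\ldots$. Both results follow from product inequalities for simple functions of the posterior, and the proofs can be checked by hand.
\end{abstract}

\section{Introduction}

In the reconstruction problem a color is sent from the root of a tree through a noisy channel on each edge, and one asks whether distant levels remain correlated with the root. If the channel has second eigenvalue $\lambda$ and the tree has branching number $\br(T)$, a linear estimator succeeds when $\br(T)\lambda^2>1$ \cite{KS66,EKPS00}. For the symmetric channel on two colors this Kesten--Stigum bound is sharp on every tree \cite{EKPS00}, and Pemantle and Peres \cite{PP10} decided the critical case by an electrical criterion. For five or more colors it is not sharp \cite{Sly11}. This paper concerns three colors, and primarily the antiferromagnetic range $-1/2\le\lambda<0$, whose endpoint is the model of proper colorings.

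Bhatnagar and Maneva \cite{BM11} bounded the distribution of the root posterior by finite \emph{surveys}. They obtained non-reconstruction on three trees of small degree, including for proper colorings of the ternary tree \cite[Theorem 12]{BM11}. Sly \cite{Sly11} showed that the Kesten--Stigum bound is sharp on regular trees of sufficiently large degree. Mossel, Sly and Sohn \cite{MSS25} did the same for Galton--Watson trees of sufficiently large mean, under tail and tightness assumptions, and listed the extension to general trees as an open problem. A recent preprint of OpenAI \cite{OAI3} proves sharpness on all regular and all Poisson trees. For $\lambda<0$ it combines fixed-point identities with computer certificates, some of which are built on surveys. On general trees the best bounds we know of are those of Gu and Polyanskiy \cite{GP23}, following \cite{MP03,FK}, and they do not reach the Kesten--Stigum bound.

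Our main result, Theorem~\ref{thm:main}, needs no assumption on the tree beyond local finiteness. Give the edges between levels $k-1$ and $k$ conductance $\lambda^{2k}$, and let $\CC_n$ be the effective conductance from the root to level $n$. Let $A_n\in[0,1]$ be the normalized $\chi^2$-information between the root and level $n$. We prove that
\[
\frac{\CC_n}{1+\CC_n}\le A_n\le 8002\,\frac{\CC_n}{1+\CC_n}
\qquad\text{whenever } 0<\lambda^2\le\frac16 .
\]
So in this range the criterion for three colors is the same as for two, even at criticality. On trees with $\br(T)\ge6$ this settles the problem for every $\lambda$.

One would like the same criterion down to $\lambda=-1/2$, and we do not prove it. For $-1/2\le\lambda<-1/\sqrt6$, Theorem~\ref{thm:all} gives non-reconstruction when $\br(T)\lambda^2<20/23$. For proper colorings of general trees this raises the bound on the branching number from the $2.709\ldots$ of \cite{GP23} to $3.478\ldots$, where the Kesten--Stigum value is $4$. In this last range of $\lambda$, the result of \cite{OAI3} remains stronger on regular and Poisson trees. We prove no new upper bound for $\lambda>1/\sqrt6$.

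As in \cite{BM11}, we use the unconditional form of the recursion and replace the distribution of the posterior by a small summary that can be bounded recursively. Here the summary consists of two numbers. The passage from a concave recursion to a conductance follows \cite{PP10}; it was used for the ferromagnetic four-state model on trees of bounded degree in \cite{OAI4}. The lower bound on $A_n$ is the argument of \cite{EKPS00}. The new ingredients are the inequalities at a single vertex, Theorems~\ref{thm:product}, \ref{thm:erasure} and~\ref{thm:vertex}.

Section~\ref{sec:rec} sets up the recursion, and Section~\ref{sec:means} proves these inequalities. Section~\ref{sec:app} applies them to trees and compares the outcome with earlier bounds.

\section{Reconstruction on trees}\label{sec:rec}

Let $T$ be a locally finite tree with root $\rho$, and write $|v|$ for the level of a vertex $v$. The root receives a uniform color $\sigma_\rho\in\{0,1,2\}$. Colors pass along the edges independently through the channel
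\[
(M_\lambda)_{ij}=\lambda\,\mathbf 1\{i=j\}+\frac{1-\lambda}{3},\qquad -\tfrac12\le\lambda\le1 .
\]
Let $L(n)$ be the configuration at level $n$. For $x\in\mathbb R^3$ put $\av{x}=(x_0+x_1+x_2)/3$, and let $\PP=\{x\ge0:\av x=1\}$. Products and functions of vectors are taken coordinatewise.

\begin{definition}
The \emph{residual distribution} at the root \cite{BM11} is the law of the vector $X\in\PP$ with $X_j=3\,\Prob(\sigma_\rho=j\mid L(n))$. Put $A_n=\frac12\Ex\av{(X-1)^2}$. \emph{Non-reconstruction} holds if $A_n\to0$, and \emph{reconstruction} holds otherwise.
\end{definition}

The sequence $A_n$ is nonincreasing, by the Markov property and Jensen's inequality. It is $3/2$ times the quantity $x_n$ of \cite{BM11,Sly11}, and the definition is equivalent to the usual one in total variation.

We use complex coordinates, as in \cite{OAI3}. With $\omega$ a primitive cube root of unity, write $x\in\PP$ as
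\[
x_j=1+2\re(z\omega^j),\qquad a=|z|^2\le1,\qquad s=\re z^3 .
\]
For a second vector $y\in\PP$, the corresponding quantities are $w$, $b$ and $t$. The entries of $u=x-1$ are the roots of $u^3=3au+2s$. Hence
\begin{gather}
\av{u^2}=2a,\qquad \av{u^3}=2s,\qquad \av{u^4}=6a^2,\qquad \av{u^5}=10as,\label{eq:mom}\\
\textstyle\prod_j(x_j+\tau)=(1+\tau)^3-3a(1+\tau)+2s.\label{eq:cubic}
\end{gather}
The vector $\hat x=(x_1x_2,\,x_2x_0,\,x_0x_1)$ satisfies $\widehat{xy}=\hat x\hat y$, and on $\PP$
\begin{equation}\label{eq:hat}
\hat x_j=1-3a-u_j+u_j^2=1-a-2\re\big((z-\bar z^2)\omega^j\big).
\end{equation}
Let $\pi$ be a uniform permutation of the three coordinates. The six values of $\av{x\cdot\pi y}$ are the entries of two vectors of $\PP$, whose complex coordinates are $z\bar w$ and $zw$.

All distributions on $\PP$ below are invariant under permutations of the coordinates. For a function $F$ on $\PP$ we write $F(\mu)=\int F\,d\mu$. Thus $A_n=a(\mu)$ when $\mu$ is the residual distribution. Let $X\sim\mu$ and $Y\sim\nu$ be independent. Write $M_\lambda\mu$ for the law of $1+\lambda(X-1)$; this operation multiplies $z$ by $\lambda$. Write $\mu\star\nu$ for the law of $XY/\av{XY}$ weighted by $\av{XY}$. If $F$ is homogeneous of degree one, then
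\begin{equation}\label{eq:star}
F(\mu\star\nu)=\Ex\,F(XY)=\Ex\,\Ex_\pi F(X\cdot\pi Y).
\end{equation}
Bayes' rule gives the recursion of \cite{MM06} and \cite[Theorem 4]{BM11}: a vertex whose children have residual distributions $\mu_1,\dots,\mu_d$ in their own subtrees has residual distribution
\begin{equation}\label{eq:rec}
\mu=M_\lambda\mu_1\star\dots\star M_\lambda\mu_d .
\end{equation}
The empty product is the point mass at $(1,1,1)$.

\section{Means of pairwise products}\label{sec:means}

For two colors, $\chi^2$-information is subadditive under $\star$. For three colors it is not. If $\lambda=-1/3$, one observed child gives $a(\mu)=1/9$, while two give $23/99$. We therefore need a potential that charges more for well-informed children. We build it from $\sqrt{1-a}$, because the homogeneous extension of this function has no denominator, and so behaves well in \eqref{eq:star}.

\subsection{Definitions}

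For $x\ge0$ define the following continuous functions, homogeneous of degree one (with $0/0=0$):
\[
W(x)=\av{\hat x}^{1/2},\qquad G(x)=\av{\hat x^{1/2}},\qquad
U(x)=\frac{\av{\hat x}}{\av x},\qquad B(x)=\frac13\sum_{i<j}\frac{2x_ix_j}{x_i+x_j}.
\]
On $\PP$ we have $U=1-a$ and $G\le W=\sqrt{1-a}$. The number $G(\mu)$ is the Bhattacharyya coefficient, and \eqref{eq:star} gives the classical identity
\begin{equation}\label{eq:G}
G(\mu\star\nu)=G(\mu)G(\nu).
\end{equation}
Our potential on $\PP$ is
\[
\Phi=\phi(1-W),\qquad\text{where }\ \phi(\ell)=2\ell-\ell^2/4 .
\]
Equivalently, $\Phi=a\,f(|z|)$, where
\[
f(r)=\frac14+\frac{3}{2(1+\sqrt{1-r^2})}.
\]
The function $f$ has nonnegative Taylor coefficients and increases from $1$ to $7/4$ on $[0,1]$. Throughout, $C=14/3$. Decimals without trailing dots are exact.

\subsection{Properties of the means}

\begin{lemma}\label{lem:angle}
Suppose $x,x'\in\PP$ have the same value of $a$, and $s\le s'$. Then $\av{\sqrt{x'}}-\av{\sqrt x}\ge(s'-s)/8$.
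\end{lemma}

\begin{proof}
For $c\ge0$ we have $\sqrt c=\frac1{2\pi}\int_0^\infty\log(1+c/\tau)\,\tau^{-1/2}d\tau$. The products \eqref{eq:cubic} for $x'$ and $x$ differ by $2(s'-s)$, and both are at most $(1+\tau)^3$. So the difference in the statement is at least
\[
\frac1{6\pi}\int_0^\infty\frac{2(s'-s)}{(1+\tau)^3}\,\frac{d\tau}{\sqrt\tau}=\frac{s'-s}8 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sqrt}
Put $Q(x)=1-\av{\sqrt x}$. If $x,y\in\PP$ and $\min_jy_j\ge3/10$, then
\[
1-\Ex_\pi\sqrt{\av{x\cdot\pi y}}\le C\,Q(x)\,Q(y).
\]
\end{lemma}

\begin{proof}
Both sides vanish if $ab=0$, so assume $ab>0$. Put
\[
\xi=|z|,\quad \eta=|w|,\quad p=\xi\eta,\quad \xi'=\xi-s/a,\quad\eta'=\eta-t/b,\quad \delta=p-st/p^2 .
\]
All are nonnegative, and $\delta=\eta\xi'+\xi\eta'-\xi'\eta'\le\eta\xi'+\xi\eta'$. With $v=\sqrt{1+u}$ we have $1+u/2-v=u^2k(u)/8$, where
\[
k(u)=\frac4{(1+v)^2}=1-\frac u2+u^2\left[\frac1{2(1+v)^2}+\frac1{(1+v)^3}+\frac1{(1+v)^4}\right].
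\]

\emph{The left side.} The variable $u=\av{x\cdot\pi y}-1$ has mean zero. It lies in $[-0.7,1.4]$, since $1+u$ is a weighted mean of the entries of $y$. The bracket above is convex in $u$ and takes the values $0.652\ldots$ and $0.160\ldots$ at the two endpoints. It is therefore at most $\frac12-\frac6{25}u$ on this interval. By \eqref{eq:mom}, the moments of $u$ of orders $2,\dots,5$ are $2p^2$, $2st$, $6p^4$ and $10p^2st$. Hence
\begin{equation}\label{eq:left}
\frac4{p^2}\Big(1-\Ex_\pi\sqrt{1+u}\Big)\le P(p)+\Big(\frac12+\frac65p^2\Big)\delta,
\qquad P(p)=1-\frac p2+\frac32p^2-\frac65p^3 .
\end{equation}

\emph{The right side.} At the point $z=\xi$ we have $4Q/a=m(\xi):=\frac13k(-\xi)+\frac23k(2\xi)$. Differentiation gives
\[
k'=-\frac4{v(1+v)^3},\qquad k''=\frac{2(1+4v)}{v^3(1+v)^4},\qquad k'''=-\frac{3(1+5v+8v^2)}{v^5(1+v)^5}.
\]
Since $k'''$ is increasing, $m$ lies above its cubic Taylor polynomial at $0.4$. The coefficients of this polynomial are $0.9097\ldots$, $-0.0015\ldots$, $0.5302\ldots$ and $0.1358\ldots$. It follows that
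\[
m(\xi)\ge0.909+0.47(\xi-0.4)^2\ge1.075\,\xi\qquad(0\le\xi\le1).
\]
Let $J(p)=\max(0.12-p,\;0,\;p-0.24)$. Using $4p\le(\xi+\eta)^2$ and completing the square in $\xi+\eta$, we get $(\xi-0.4)^2+(\eta-0.4)^2\ge\frac23J(p)$. Lemma~\ref{lem:angle} now gives
\begin{equation}\label{eq:right}
\frac4{p^2}\,C\,Q(x)Q(y)\ge\frac76\Big(m(\xi)+\frac{\xi'}2\Big)\Big(m(\eta)+\frac{\eta'}2\Big)
\ge0.963+0.33\,J(p)+\frac58\,\delta .
\end{equation}

\emph{Comparison.} By \eqref{eq:left} and \eqref{eq:right} it suffices to prove
\begin{equation}\label{eq:compare}
\Big(\frac65p^2-\frac18\Big)\delta\le0.963+0.33\,J(p)-P(p).
\end{equation}
On $[0,0.24]$ the left side is nonpositive. The right side is nonnegative there, because $P$ is convex on this interval, with $P(0)=1$, $P(0.12)<0.96$ and $P(0.24)<0.95$.

For $p\ge0.24$, the bound $P'\le1/8$ shows that the right side is at least $0.205p-0.0362>0$. We may then assume $\frac65p^2>\frac18$. Every point of $\PP$ satisfies $a^{3/2}-s\le1/4$: use $s\ge-a^{3/2}$ if $a\le1/4$, and $1-3a+2s\ge0$ otherwise. The vectors with coordinates $z\bar w$ and $zw$ have entries at least $0.3$, so each of these coordinates is $0.7$ times that of a point of $\PP$. Thus $p^2\delta=p^3-st\le0.7^3/4<0.086$, and the left side of \eqref{eq:compare} is at most $0.1032-0.01075/p^2$. The arithmetic--geometric mean inequality finishes the proof:
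\[
0.205p+0.01075/p^2\ge3\,(0.1025^2\cdot0.01075)^{1/3}>0.14>0.1032+0.0362 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:product}
If $\nu$ is supported on $\{|w|^2\le1/6\}$, then for every $\mu$
\[
W(\mu\star\nu)\ge W(\mu)W(\nu)-C\,\big(W(\mu)-G(\mu)\big)\big(W(\nu)-G(\nu)\big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:star} it suffices to prove the corresponding bound on $\Ex_\pi W(x\cdot\pi y)$ for fixed $x$ and $y$. It is trivial if $W(x)=0$. Otherwise put $x^*=\hat x/\av{\hat x}$ and $y^*=\hat y/\av{\hat y}$. Then
\[
W(x\cdot\pi y)=W(x)W(y)\sqrt{\av{x^*\cdot\pi y^*}},\qquad W(x)\,Q(x^*)=W(x)-G(x),
\]
and the second identity also holds for $y$. By \eqref{eq:hat}, $y_j^*\ge(\frac34-3b)/(1-b)\ge\frac3{10}$. Apply Lemma~\ref{lem:sqrt} to $x^*$ and $y^*$.
\end{proof}

The next inequality holds in the whole antiferromagnetic range. It is an equality when $\lambda=-1/2$ and each child is either revealed or erased.

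\begin{theorem}\label{thm:erasure}
Let $-1/2\le\lambda\le0$, let $\mu$ be given by \eqref{eq:rec}, and put $p_i=4\lambda^2a(\mu_i)\in[0,1]$. Then
\[
a(\mu)\le E(p_1,\dots,p_d):=1-\frac32\prod_i\Big(1-\frac{p_i}2\Big)+\frac12\prod_i(1-p_i).
\]
\end{theorem}

\begin{proof}
Every $y$ in the support of $M_\lambda\mu_i$ has $|w|\le1/2$ and entries at most $3/2$. We claim that for such $y$ and all $x\in\PP$,
\begin{equation}\label{eq:UB}
\Ex_\pi B(x\cdot\pi y)\ge(1-2b)B(x),\qquad
\Ex_\pi U(x\cdot\pi y)\ge(1-4b)U(x)+3b\,B(x).
\end{equation}
By continuity we may take the entries of $x$ to be positive.

The first claim rests on the familiar extremality of erasure channels for binary $\chi^2$-information. Average over the two ways of matching a pair of entries of $x$ with a pair of entries of $y$, and use the convexity of the reciprocal. This gives $\Ex_\pi B(x\cdot\pi y)\ge B(x)B(y)$. Since $y_i+y_j\ge3/2$,
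\[
1-B(y)=\frac13\sum_{i<j}\frac{(y_i-y_j)^2}{2(y_i+y_j)}\le2b .
\]

For the second claim, first average over the three cyclic permutations. The denominators $\av{x\cdot\pi y}$ form the vector $Z\in\PP$ with coordinate $z\bar w$, and $1/Z_j=\hat Z_j/(Z_0Z_1Z_2)$. By \eqref{eq:cubic} and \eqref{eq:hat}, the average is $N/(1-3ab+2\re z^3\bar w^3)$, where
\begin{align*}
N&=(1-a)(1-b)(1-ab)-2\re\big[(z-\bar z^2)(\bar w-w^2)(\bar zw-z^2\bar w^2)\big]\\
&=(1-ab)(1-a-b-ab)+2at(1-a)+2bs(1-b).
\end{align*}
In particular $N\ge0$. The other three permutations replace $w$ by $\bar w$, which leaves $N$ unchanged. Therefore
\[
\Ex_\pi U(x\cdot\pi y)\ge\frac N{1-3ab+2st},
\]
with equality for real $w$. For fixed $b$, the right side is a ratio of affine functions of $t\in[-b^{3/2},b^{3/2}]$ with positive denominator. Its minimum is at an endpoint, so it is enough to prove the second claim for all real $w\in[-1/2,1]$.

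Let $Z_\pi=\av{x\cdot\pi y}$, and let $z_\pi$ be the coordinate of $(x\cdot\pi y)/Z_\pi$. As $\Ex_\pi Z_\pi=1$ and $\Ex_\pi Z_\pi z_\pi=z$,
\[
U(x)-\Ex_\pi U(x\cdot\pi y)=\Ex_\pi\frac{|Z_\pi(z_\pi-z)|^2}{Z_\pi}.
\]
Here $Z_\pi$ is positive and affine in $w$, and $Z_\pi(z_\pi-z)$ is a constant multiple of $w$. After division by $w^2$, this expression is therefore convex on $[-1/2,1]$. Its endpoint values are $4U(x)-3B(x)$ and $U(x)$. The first is the larger: the harmonic and arithmetic means of the three pairs of entries of $x$ are in the same order, so Chebyshev's sum inequality gives $B\le U$. This proves \eqref{eq:UB}.

Let $U_i,B_i$ be the values of $U,B$ on the product of the first $i$ factors in \eqref{eq:rec}. Then $U_0=B_0=1$, and \eqref{eq:UB} gives
\[
B_i\ge(1-p_i/2)B_{i-1},\qquad U_i\ge(1-p_i)U_{i-1}+\tfrac34p_iB_{i-1}.
\]
By induction, $U_d\ge\frac32\prod_i(1-p_i/2)-\frac12\prod_i(1-p_i)$.
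\end{proof}

\subsection{Using the means to bound the information at a vertex}

Theorem~\ref{thm:product} and \eqref{eq:G} form a system that can be iterated in closed form. To compare the result with $\Phi$ we need two scalar estimates, one for a child and one for its parent. They are linked by the continuous function
\[
\Lambda(\theta)=\begin{cases}\frac12+\frac14\theta+\frac2{15}\theta^2,&0\le\theta\le0.6,\\[2pt] 0.398+\frac12\theta,&0.6\le\theta\le1.\end{cases}
\]
For $0\le\xi\le1/\sqrt6$ put
\[
\alpha(\xi)=1-\sqrt{1-\xi^2},\qquad
\gamma(\xi)=\frac{2-\xi-2\sqrt{1-\xi-2\xi^2}}3,\qquad
\beta(\xi)=\xi^2f(\sqrt6\,\xi).
\]
The first two are the values of $1-W$ and $1-G$ at $w=-\xi$.

\begin{lemma}\label{lem:child}
Let $\xi$ be a random variable in $[0,1/\sqrt6]$. Let $\bar\alpha,\bar\beta,\bar\gamma$ be the means of $\alpha(\xi),\beta(\xi),\gamma(\xi)$, and put $\bar\kappa=\bar\alpha+C(\bar\gamma-\bar\alpha)$. Then $0\le\bar\alpha\le\bar\gamma\le\bar\kappa<1$, and for $0\le\theta\le1$
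\[
F_\theta:=\frac{(1-\theta)\log(1-\bar\kappa)-(C-\theta)\log(1-\bar\gamma)}{C-1}\le\Lambda(\theta)\,\bar\beta .
\]
\end{lemma}

\begin{proof}
The functions $\alpha,\beta,\gamma$ have nonnegative Taylor coefficients. For $\gamma$ this follows from the identity $\gamma=\frac34\xi^2+\frac12\xi\gamma+\frac34\gamma^2$, which also determines the coefficients. Truncating the series for $\beta$, and bounding the other two tails by evaluation at $\xi=1/\sqrt6$, we obtain
\begin{equation}\label{eq:series}
\begin{aligned}
\alpha/\xi^2&\le\tfrac12+\tfrac18\xi^2+0.07\,\xi^4,\\
\gamma/\xi^2&\le\tfrac34+\tfrac38\xi+\tfrac{39}{64}\xi^2+\tfrac{93}{128}\xi^3+\tfrac{591}{512}\xi^4+\tfrac{1779}{1024}\xi^5+9.56\,\xi^6,\\
\beta/\xi^2&\ge P_0:=1+\tfrac98\xi^2+\tfrac{27}8\xi^4+\tfrac{405}{32}\xi^6+53\,\xi^8 .
\end{aligned}
\end{equation}
Also $\gamma/\xi^2\ge\frac34+\frac38\xi$, so $\gamma\ge\frac32\alpha$. Thus $e:=\bar\gamma-\bar\alpha\ge\bar\alpha/2$, and
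\[
\tfrac{20}9\,\bar\gamma\le\bar\kappa\le C\bar\gamma\le0.192\,C<1 .
\]
As $F_\theta$ is affine in $\theta$, it suffices to treat $\theta\le0.6$ and $\theta=1$.

\emph{The case $\theta\le0.6$.} Expand
\[
F_\theta=\sum_{j\ge1}\frac{(C-\theta)\bar\gamma^j-(1-\theta)\bar\kappa^j}{(C-1)\,j}.
\]
The terms with $j\ge3$ are nonpositive, since $(1-\theta)(20/9)^3\ge C-\theta$. The first term is $\bar\alpha+\theta e$. The second is
\[
\tfrac12\big[\bar\alpha^2+2\theta\bar\alpha e-(C-(C+1)\theta)e^2\big].
\]
It decreases in $e$ for $e\ge\bar\alpha/2$, so it is at most $(\frac{29}{24}\theta-\frac1{12})\bar\alpha^2\le1.07\,\theta\bar\alpha^2$. By Jensen's inequality and $\alpha^2=2\alpha-\xi^2$, it remains to prove the pointwise bound
\[
\Lambda(\theta)\beta-\alpha-\theta\,(\gamma+1.14\,\alpha-1.07\,\xi^2)\ge0 .
\]
By \eqref{eq:series}, the left side is at least $\xi^2\big(\frac2{15}P_0\theta^2-P_1\theta\xi+P_2\xi^2\big)$, where
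\begin{align*}
P_1&=0.375+0.471\xi+0.727\xi^2+0.392\xi^3+1.74\xi^4+6.4\xi^5,\\
P_2&=0.4375+1.6175\xi^2+\tfrac{405}{64}\xi^4+26.5\xi^6 .
\end{align*}
So we need $P_1^2\le\frac8{15}P_0P_2$. Let $P_3=0.483+1.164\xi^2+3.9\xi^4+15\xi^6$. Multiplying out shows that $P_3^2\le\frac8{15}P_0P_2$ coefficient by coefficient. Since $2.16-6.4\xi+15\xi^2\ge1.47$,
\[
P_3-P_1\ge0.108-0.471\xi+0.437\xi^2-0.392\xi^3+1.47\xi^4 .
\]
This quartic is convex. At $\xi=3/8$ it has value $0.0012\ldots$ and slope $0.0014\ldots$, so it is positive for $\xi\ge0$. Hence $0\le P_1\le P_3$, as required.

\emph{The case $\theta=1$.} By Jensen's inequality it suffices to show that
\[
-\xi^{-2}\log(1-\gamma(\xi))\le0.898\,f(r),\qquad r=\sqrt6\,\xi\in[0,1].
\]
Both sides have nonnegative Taylor coefficients, so they are convex in $r$. On each interval below, a tangent to the right side exceeds the left side at both endpoints, and hence throughout.
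\[
\begin{array}{c|c|c|c}
\text{interval for }r&\text{tangent at}&\text{left side at most}&\text{tangent at least}\\ \hline
{[0,\,0.7]}&0.6&0.750,\ \ 0.976&0.785,\ \ 1.004\\
{[0.7,\,0.85]}&0.8&0.976,\ \ 1.091&0.996,\ \ 1.101\\
{[0.85,\,1]}&0.9&1.091,\ \ 1.277&1.095,\ \ 1.297
\end{array}
\]
This completes the proof.
\end{proof}

\begin{lemma}\label{lem:parent}
Let $\psi(\theta)=\big[(1-\theta)\log(1-\theta)-(C-\theta)\log(1-\theta/C)\big]/(C-1)$. For $\theta,\ell\in[0,1)$,
\[
D(\theta,\ell):=\psi(\theta)-\log(1-\ell)-\Lambda(\theta)\phi(\ell)\ge\ell^2/2000 .
\]
\end{lemma}

\begin{proof}
First let $\theta\le0.6$, and put $\ell_0=2\theta/5$. We have
\[
\psi(\theta)=\sum_{j\ge2}\frac{1-C^{1-j}}{C-1}\,\frac{\theta^j}{j(j-1)}.
\]
Keeping the terms of degree at most five here and in $-\log(1-\ell_0)$ gives
\[
D(\theta,\ell_0)\ge\theta^2\,(0.0071-0.032\theta+0.034\theta^2+0.015\theta^3)\ge0.0006\,\theta^2 .
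\]
For the last step, use $\theta^3\ge\frac34\theta^2-\frac9{64}\theta$ and complete the square. Next,
\[
\partial_\ell D(\theta,\ell_0)=-\frac{17}{300}\theta^2+\Big(\frac2{75}+\frac{0.064}{1-0.4\theta}\Big)\theta^3 .
\]
The coefficient in parentheses lies in $[0.09,0.111]$, so $|\partial_\ell D(\theta,\ell_0)|\le0.01\,\theta$. Also $\partial_\ell^2D=(1-\ell)^{-2}+\Lambda/2\ge5/4$. With $\Delta=\ell-\ell_0$ we conclude that
\[
D\ge0.0006\,\theta^2-0.01\,\theta|\Delta|+\tfrac58\Delta^2\ge0.0005\,\theta^2+\tfrac38\Delta^2 .
\]
This suffices, because $\ell^2\le\theta^2+2\Delta^2$.

Now let $\theta\ge0.6$. For $\ell\le0.2$ we have $\partial_\ell D\le1.25-0.698\cdot1.9<0$, so we may assume $\ell\ge0.2$. On $[0.6,1)\times[0.2,1)$ the function $D$ is jointly convex, since
\[
\partial_\theta^2D=\frac1{(1-\theta)(C-\theta)}\ge0.6,\qquad\partial_\ell^2D\ge1.9,\qquad|\partial_\theta\partial_\ell D|\le1 .
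\]
At $(0.68,\,0.275)$ its value is $0.0014\ldots$ and its gradient is $(0.0022\ldots,\,0.0047\ldots)$. The tangent plane at this point gives $D\ge0.0008$ on the whole rectangle.
\end{proof}

\begin{theorem}\label{thm:vertex}
Let $\lambda^2\le1/6$, and let $\mu$ be given by \eqref{eq:rec}, with any $d\ge0$ and any $\mu_1,\dots,\mu_d$. Then
\[
\Phi(\mu)+\frac{\Phi(\mu)^2}{8000}\le\lambda^2\sum_{i=1}^d\Phi(\mu_i).
\]
\end{theorem}

\begin{proof}
Let $\nu_i=M_\lambda\mu_i$. Apply Lemma~\ref{lem:child} with $\xi=|w|$ under $\nu_i$, and call the resulting numbers $\alpha_i,\beta_i,\gamma_i,\kappa_i$. Since $f$ is increasing, $\beta_i\le\lambda^2\Phi(\mu_i)$. We have $W(\nu_i)=1-\alpha_i$. On $\PP$ we have $G(y)=(3\av{\sqrt y}^2-1)/2$, so by Lemma~\ref{lem:angle} the minimum of $G$ on $\{|w|=\xi\}$ is at $w=-\xi$. Thus $G(\nu_i)\ge1-\gamma_i$.

Let $W_i,G_i$ be the values of $W,G$ on $\nu_1\star\dots\star\nu_i$, with $W_0=G_0=1$. By \eqref{eq:G} and Theorem~\ref{thm:product},
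\[
G_i\ge(1-\gamma_i)G_{i-1},\qquad W_i\ge(1-\kappa_i)W_{i-1}+C(\gamma_i-\alpha_i)G_{i-1}.
\]
All the coefficients are nonnegative. Induction therefore gives
\[
W(\mu)\ge\frac{Cg-h}{C-1}=:1-\ell,\qquad\text{where }\ g=\prod_i(1-\gamma_i),\quad h=\prod_i(1-\kappa_i).
\]
Here $0<h\le g\le1-\ell\le1$. Define $\theta\in[0,1)$ by $h=(1-\ell)(1-\theta)$, so that $g=(1-\ell)(1-\theta/C)$. Summing Lemma~\ref{lem:child} over the children at this value of $\theta$, we get
\[
\psi(\theta)-\log(1-\ell)=\frac{(1-\theta)\log h-(C-\theta)\log g}{C-1}\le\Lambda(\theta)\sum_i\beta_i .
\]
Since $0<\Lambda\le1$, Lemma~\ref{lem:parent} yields $\phi(\ell)+\ell^2/2000\le\sum_i\beta_i$. Finally, $\phi$ is concave and increasing on $[0,1]$, so $\Phi(\mu)\le\phi(1-W(\mu))\le\phi(\ell)\le2\ell$. The theorem follows.
\end{proof}

\section{Application to the Potts model on arbitrary trees}\label{sec:app}

Give the edge from a vertex $v$ to its parent conductance $\lambda^{2|v|}$. For $n\ge1$ let $\CC_n$ be the effective conductance between $\rho$ and level $n$. The branching number $\br(T)$ of an infinite tree is the supremum of those $c$ for which $\inf_\Pi\sum_{v\in\Pi}c^{-|v|}>0$. The infimum is over finite sets $\Pi$ separating the root from infinity.

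We use two results of Lyons \cite{Lyo90}. First, $\lim_n\CC_n$ is positive if $\br(T)\lambda^2>1$ and zero if $\br(T)\lambda^2<1$. Second, a Galton--Watson tree of mean $m>1$ has branching number $m$ almost surely on survival.

\begin{theorem}\label{thm:main}
Let $0<\lambda^2\le1/6$. For every locally finite tree and every $n\ge1$,
\[
\frac{\CC_n}{1+\CC_n}\le A_n\le8002\,\frac{\CC_n}{1+\CC_n}.
\]
In particular, reconstruction holds if and only if $\lim_n\CC_n>0$. The lower bound holds for every $\lambda\ne0$.
\end{theorem}

\begin{proof}
For $|v|\le n$, let $\Phi_v$ be the value of $\Phi$ on the residual distribution at $v$, given its descendants at level $n$. Let $\lambda^{2|v|}c_v$ be the effective conductance from $v$ to these descendants. The series and parallel laws give
\[
c_v=\lambda^2\sum_{u\text{ child of }v}\frac{c_u}{1+c_u},
\]
where the fraction is read as $1$ at level $n$.

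Put $K=8002$. We show by induction towards the root that $\Phi_v\le Kc_v/(1+c_v)$. This holds at level $n$, since $\Phi\le7/4$. For $|v|<n$, Theorem~\ref{thm:vertex} and the induction hypothesis give
\begin{equation}\label{eq:concave}
\frac{\Phi_v}{1-\Phi_v/K}\le\Phi_v+\frac{\Phi_v^2}{8000}\le\lambda^2\sum_u\Phi_u\le Kc_v ,
\end{equation}
which rearranges to the claim. The upper bound follows from $a\le\Phi$.

For the lower bound we follow \cite{EKPS00}. Assume that level $n$ is nonempty. Let $i(v)$ be the current entering $v$ in the unit current flow from $\rho$ to level $n$, and put $S=\lambda^{-n}\sum_{|v|=n}i(v)\,\omega^{\sigma_v}$. Since $\Ex\,\omega^{\sigma_u-\sigma_v}=\lambda^{\operatorname{dist}(u,v)}$, we have $\Ex[S\omega^{-\sigma_\rho}]=1$. Writing $u\wedge v$ for the last common ancestor, we also have
\[
\Ex|S|^2=\sum_{|u|=|v|=n}i(u)i(v)\lambda^{-2|u\wedge v|}
=1+(1-\lambda^2)\sum_{1\le|v|\le n}\lambda^{-2|v|}i(v)^2\le1+\frac1{\CC_n}.
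\]
The coordinate of the posterior is $z=\Ex[\omega^{-\sigma_\rho}\mid L(n)]$. Thus $1=|\Ex[Sz]|^2\le A_n\,\Ex|S|^2$.
\end{proof}

\begin{corollary}\label{cor:gw}
\begin{enumerate}
\item If $\br(T)\ge6$, then for every $\lambda\in[-1/2,1]$, reconstruction holds when $\br(T)\lambda^2>1$ and fails when $\br(T)\lambda^2<1$.
\item Let $T$ be a Galton--Watson tree with any offspring law of mean $m\in[6,\infty)$, and let $\lambda\in[-1/2,1]$. If $m\lambda^2>1$, reconstruction holds almost surely on survival. If $m\lambda^2\le1$, then $\Ex A_n\le8002/n$, and non-reconstruction holds almost surely.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $\lambda=0$ is trivial. The reconstruction statements follow from the lower bound in Theorem~\ref{thm:main}. In the other cases $\lambda^2\le1/6$, and the upper bound completes the first part.

For the second part, let $\varphi_n$ be the mean of $\Phi_\rho$ over the tree when level $n$ is observed. By \eqref{eq:concave} and Jensen's inequality,
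\[
\frac{\varphi_{n+1}}{1-\varphi_{n+1}/K}\le m\lambda^2\varphi_n\le\varphi_n .
\]
Hence $\Ex A_n\le\varphi_n\le K/n$. Almost sure convergence follows because $A_n$ is monotone.
\end{proof}

We turn to the rest of the antiferromagnetic range.

\begin{theorem}\label{thm:all}
Let $-1/2\le\lambda<0$. Non-reconstruction holds on every locally finite tree with $\br(T)\lambda^2<20/23$. In particular, it holds for proper $3$-colorings whenever $\br(T)<80/23$.
\end{theorem}

\begin{proof}
Put $\chi(p)=\max(p,\frac32p-\frac3{10})$. We claim that the function $E$ of Theorem~\ref{thm:erasure} satisfies
\begin{equation}\label{eq:chi}
\chi\big(E(p_1,\dots,p_d)\big)\le\frac{23}{80}\sum_i\chi(p_i)\qquad\text{on }[0,1]^d .
\end{equation}
In each variable the left side is convex, and the right side is affine on $[0,0.6]$ and on $[0.6,1]$. So we may assume that every $p_i$ lies in $\{0,0.6,1\}$. Zeros may be deleted. Replacing an entry $1$ by two entries $0.6$ preserves the right side and increases $E$. We are left with $j$ entries equal to $0.6$, for which the claim reads
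\[
\chi\big(1-\tfrac32\,0.7^j+\tfrac12\,0.4^j\big)\le0.1725\,j .
\]
For $j=0,\dots,6$ the left side equals $0$, $0.15$, $0.345$, $0.5175$, $0.678\ldots$, $0.829\ldots$ and $0.938\ldots$. For $j\ge7$ use $\chi\le1.2$. This proves \eqref{eq:chi}.

We have $\chi(4\lambda^2p)\le4\lambda^2\chi(p)$, by convexity. Theorem~\ref{thm:erasure} therefore gives
\[
\chi(a(\mu))\le\tfrac{23}{20}\lambda^2\sum_i\chi(a(\mu_i))
\]
at every vertex. Iterating down to a finite separating set $\Pi$, we find that for all large $n$
\[
A_n\le\frac65\sum_{v\in\Pi}\Big(\frac{23}{20}\lambda^2\Big)^{|v|}.
\]
The infimum of the right side over $\Pi$ is zero when $\br(T)\lambda^2<20/23$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\lambda$ & KS \cite{KS66} & MP \cite{MP03} & GP \cite{GP23} & Theorems \ref{thm:main} and \ref{thm:all}\\ \hline
$-1/4$ & $16$ & $9.33\ldots$ & $<13.94$ & $16$\\ \hline
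$-1/3$ & $9$ & $5$ & $<7.58$ & $9$\\ \hline
$-1/\sqrt6$ & $6$ & $3.18\ldots$ & $<4.87$ & $6$\\ \hline
$-1/2$ & $4$ & $2$ & $2.709\ldots$ & $3.478\ldots$\\ \hline
\end{tabular}
\caption{The branching number above which reconstruction holds (KS), and the branching numbers below which each method gives non-reconstruction on all trees.}
\label{tab:comp}
\end{table}

Table~\ref{tab:comp} compares these results with earlier bounds for general trees. The bound of \cite{GP23} is the reciprocal of the contraction coefficient of $M_\lambda$ for relative entropy with respect to the uniform distribution. The first three entries in its column are upper limits on that bound, obtained by testing the coefficient on the distribution $(0.8,0.1,0.1)$. The last row includes the ternary tree, and so gives the coloring result of \cite{BM11} without a computer.

For negative $\lambda$, what remains open on general trees is the region where $\lambda<-1/\sqrt6$ and $20/23\le\br(T)\lambda^2\le1$.

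\end{document}
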